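# Linear Beamforming Versus Dirty Paper Coding: The Exact Worst-Case Loss and the Approximability of Sum-Rate Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirty paper coding (DPC) achieves the sum capacity of the multi-antenna downlink, but practical transmitters use linear beamforming. For arbitrary channels with $M$ antennas and $K$ users, the known bound on the ratio of the two sum-rates is $\min(M,K)$. In this paper, the worst-case ratio is shown to be exactly $1+\frac12+\dots+\frac1{\min(M,K)}$. Zero forcing with equal powers meets this guarantee at every signal-to-noise ratio, with users selected in polynomial time. The guarantee extends to multi-antenna users and to cooperating base stations. A second algorithm approximates the best weighted sum-rate of linear beamforming within a factor $O(\log M)$. Finally, no polynomial-time algorithm achieves a constant factor unless P = NP, and none achieves $(\log M)^{1-\epsilon}$ unless NP has randomized quasi-polynomial-time algorithms.

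## I. Introduction

A transmitter with several antennas, or a group of cooperating base stations, can serve many users at once. The largest possible sum-rate is achieved by DPC [2]–[4], which is difficult to implement. Linear beamforming is used instead. It is therefore important to know how much rate this choice can lose, and how well the beamforming vectors can be optimized.

The loss is well understood in limiting regimes. Zero forcing with user selection is asymptotically optimal for many Rayleigh-faded users [6]. For a fixed full-rank channel, it loses a bounded number of bits as the power grows [7]. This number is not bounded uniformly over channels, even for two users [8]. For arbitrary channels, Jindal and Goldsmith [5] proved that DPC gains at most a factor $\min(M,K)$ over time division, and hence over beamforming. They left open whether beamforming admits a better bound. To our knowledge, theirs is the best bound available for all channels and powers.

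The optimization problem is nonconvex. Iterative methods reach stationary points [9], and greedy user selection performs well in simulations [10]. NP-hardness is known for interference channels, where each transmitter has its own data and power budget [11], [12]. For the downlink with a total power constraint, we know of neither a sublinear approximation ratio nor a result that rules out constant ratios.

In this paper, we address both questions. One step resembles an idea of Bhagavatula and Heath [1]. For a linear array of cells at high signal-to-interference-plus-noise ratio (SINR), they write the sum-rate as the logarithm of a product of SINRs. Pairing each numerator with the denominator of a neighboring factor then decouples the problem. Our argument has a similar pairing in a product over *schedules* with $1,2,3,\dots$ users. Zero-forcing SINRs are ratios of Gram determinants, so the product collapses to a bound on one term in the expansion of the DPC determinant. Adding the terms removes the need for a high-SINR approximation.

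The contributions are the following.

- We prove that the worst-case gain of DPC over linear beamforming is a harmonic number, and give a polynomial-time selection strategy that meets this bound.
- We show that zero forcing obtains a constant fraction of the best linear weighted sum-rate, and derive a logarithmic approximation for arbitrary weights.
- We prove a nearly matching hardness result, which holds even for equal weights.

Section II describes the model. Section III compares beamforming with DPC, Section IV treats weights, and Section V gives the hardness result. Section VI concludes, and the proofs are in Appendices A–H.

**Notation:** Rates are in nats, $(\cdot)^*$ is the Hermitian transpose, and $\ln^+x=\max(0,\ln x)$. The harmonic number is $H_m=\sum_{k=1}^m1/k$. The $k$th elementary symmetric function of the eigenvalues of $\mathbf A$ is $e_k(\mathbf A)$.

## II. System Model

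A transmitter with $M$ antennas and total power $P$ serves $K$ single-antenna users. User $k$ receives
$$y_k=\mathbf h_k^*\mathbf x+n_k,$$
where $n_k$ is complex Gaussian noise of unit variance. The channels $\mathbf h_k\in\mathbb C^M$ are arbitrary and known to all terminals. Their span has dimension $m$, where $1\le m\le\min(M,K)$.

With linear beamforming, $\mathbf x=\sum_k\mathbf f_ks_k$ for independent unit-power Gaussian symbols $s_k$, and $\sum_k\|\mathbf f_k\|^2\le P$. Interference is treated as noise, so
$$\mathsf{SINR}_k=\frac{|\mathbf h_k^*\mathbf f_k|^2}{1+\sum_{j\ne k}|\mathbf h_k^*\mathbf f_j|^2}.$$
For positive weights $\mathbf w$, let $R_{\rm lin}(\mathbf w)$ be the maximum of $\sum_kw_k\ln(1+\mathsf{SINR}_k)$. The argument is omitted when all weights equal one. The running times of our algorithms count arithmetic operations and evaluations of elementary functions.

## III. Selecting Users to Approach the Sum Capacity

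We first recall the two strategies being compared, and then present the selection rule.

### A. Dirty Paper Coding and Zero-Forcing Beamforming

The sum capacity is given by the convex program [3], [4]
$$C=\max_{p_k\ge0,\ \sum p_k=P}\ \ln\det(\mathbf I+\mathbf A),\qquad \mathbf A=\sum_kp_k\mathbf h_k\mathbf h_k^*.\tag{1}$$
For a set $S$ of users, let $D(S)$ be the determinant of the Gram matrix of their channels, with $D(\emptyset)=1$. By the Cauchy–Binet formula,
$$\det(\mathbf I+\mathbf A)=\sum_{k=0}^me_k(\mathbf A),\qquad e_k(\mathbf A)=\sum_{|S|=k}D(S)\prod_{i\in S}p_i.\tag{2}$$

Zero forcing serves a set $S$ with $D(S)>0$, using beams orthogonal to the other channels in $S$. The best unit-norm beam for user $i$ has power gain
$$\operatorname{dist}^2\big(\mathbf h_i,\operatorname{span}\{\mathbf h_j:j\in S\setminus i\}\big)=\frac{D(S)}{D(S\setminus i)}.\tag{3}$$
Let $R_{\rm zf}(\mathbf w)$ be the best weighted sum-rate over all such sets and power allocations. Then $R_{\rm zf}\le R_{\rm lin}\le C$.

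### B. Proposed Selection Strategy

Solve (1) to the desired accuracy, and let $r\le m$ be the rank of the resulting $\mathbf A$.

1. For each $k\le r$, find a set $T_k$ of $k$ users with $D(T_k)\ge k!\,e_k(\mathbf A)/P^k$.
2. Put $S_r=T_r$. For $k=r-1,\dots,1$, let $S_k$ have the largest $D$ among $T_k$ and the $k$-element subsets of $S_{k+1}$.
3. Let $R_k$ be the zero-forcing sum-rate of $S_k$ with power $P/k$ per user. Serve the set with the largest $R_k$.

Step 1 uses the sampling and derandomization method that Nikolov developed for subdeterminant maximization [13].

**Theorem 1.** *The strategy runs in polynomial time, and*
$$\ln\det(\mathbf I+\mathbf A)\le\sum_{k=1}^r\frac{R_k}{k}.$$
*In particular, $C\le H_mR_{\rm zf}$ for every channel and every power.*

*Proof:* See Appendix A.

No linear design has a better worst-case guarantee.

**Theorem 2.** *For all $M$, $K$ and $P>0$,*
$$\sup_{\mathbf h_1,\dots,\mathbf h_K}\frac{C}{R_{\rm lin}}=H_{\min(M,K)}.$$
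*This remains true if linear schemes may be time-shared under an average power constraint.*

*Proof:* See Appendix B.

The worst-case gain of DPC is thus $3/2$ for two antennas and $25/12$ for four. For 64 antennas it is below $4.75$, compared with the earlier bound of 64. Large gains also require very strong channels.

**Corollary 3.** *Let $\rho=P\max_k\|\mathbf h_k\|^2$. Then*
$$C\le\big[3+\ln^+\big(3\ln(1+\rho)\big)\big]R_{\rm zf}.$$
*The order $\ln\ln\rho$ cannot be improved uniformly in $M$ and $K$, even with $R_{\rm lin}$ in place of $R_{\rm zf}$.*

*Proof:* See Appendix C.

**Corollary 4.** *Zero forcing achieves a fraction $1/H_m$ of the sum capacity in each of the following settings.*

*(a) Users have several antennas, apply linear receive filters and may receive several streams. Here $m$ is the rank of the stacked channel matrix.*

*(b) The antennas belong to $B$ base stations that share user data. Each station has its own average power constraint, and time sharing is allowed.*

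*Proof:* See Appendix D.

## IV. Designing Beamforming Vectors for the Weighted Sum-Rate

For unequal weights, we compare directly with the best linear design. We use uplink–downlink duality [4] in the following form. For any beamforming vectors of total power at most $P$, there are $p_k\ge0$ with $\sum p_k\le P$ such that
$$\mathsf{SINR}_k\le\gamma_k:=\max_{\|\mathbf f\|=1}\frac{p_k|\mathbf h_k^*\mathbf f|^2}{1+\sum_{j\ne k}p_j|\mathbf h_j^*\mathbf f|^2}=p_k\mathbf h_k^*\Big(\mathbf I+\sum_{j\ne k}p_j\mathbf h_j\mathbf h_j^*\Big)^{-1}\mathbf h_k.\tag{4}$$
This is a weighted form of the signal-to-leakage Rayleigh quotient in [1]. We convert it into a zero-forcing design by drawing users from a determinantal distribution [14].

**Lemma 5.** *For all weights, $R_{\rm lin}(\mathbf w)\le4R_{\rm zf}(\mathbf w)$.*

*Proof:* See Appendix E.

Let $W_1=\max_iw_i\ln(1+P\|\mathbf h_i\|^2)$. The following steps look for about $k$ users that can each receive a weighted rate of order $t$. Run them for every $k\le m$ and every $t=2^{-j}W_1$ with $0\le j\le\lceil2\log_2m\rceil$, and return the best outcome.

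1. Set $\mathbf b_i=\mathbf h_i/\sqrt{e^{t/w_i}-1}$ and $S=\emptyset$.
2. While possible, add a user whose $\mathbf b_i$ has squared distance at least $k/(4P)$ from the span of the selected vectors, or drop a user whose $\mathbf b_i$ has squared distance at most $k/(16P)$ from the span of the other selected vectors.
3. Serve any $\min(k,|S|)$ users of $S$ by zero forcing, with power $P/k$ each.

Step 2 is an elementary selection rule in the spirit of restricted invertibility [15]. The use of one common target $t$ follows the single-price argument for envy-free pricing [16].

**Theorem 6.** *This algorithm runs in polynomial time and achieves a weighted sum-rate of at least $R_{\rm lin}(\mathbf w)/(256H_m)$.*

*Proof:* See Appendix F.

## V. Limits on Polynomial-Time Sum-Rate Maximization

Theorem 2 does not prevent an algorithm from coming close to $R_{\rm lin}$ itself. To rule this out, we encode a graph in the channel. The construction uses geometrically growing classes of equal total value, a device from hardness proofs for pricing [17], [18]. The difficulty specific to the downlink is that any antenna can serve any user or cancel any interference.

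**Theorem 7.** *Let $\Gamma$ be a graph with $n$ vertices, degrees at most $d$ and independence number $\alpha$, where $d\ge2$ and $n$ exceeds an absolute constant. There is a rational channel with $P=1$ and $M=K\le n\,2^{O(d\log d)}$, and a known number $\Xi$, such that*
$$\tfrac12\,\alpha\,\Xi\le R_{\rm lin}\le20\,\alpha\,\Xi.$$
*The channel can be constructed in time polynomial in $M$.*

*Proof:* See Appendix G.

**Corollary 8.** *Approximating $R_{\rm lin}$ within any constant factor is NP-hard. For every $\epsilon\in(0,1)$, no polynomial-time algorithm approximates it within $(\ln M)^{1-\epsilon}$ unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}})$.*

*Proof:* See Appendix H.

## VI. Conclusion

The worst-case sum-rate gain of DPC over linear beamforming is exactly $H_{\min(M,K)}$, and equal-power zero forcing meets this bound in polynomial time. Linear sum-rate maximization, with or without weights, admits a logarithmic approximation and essentially no better one. A factor $(\log M)^{o(1)}$ remains between the algorithms and the hardness result. The extremal channels have very large gains, which Corollary 3 shows to be unavoidable. We have not determined the exact ratio when per-base power constraints must hold without time sharing.

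## Appendix A: Proof of Theorem 1

Draw $k$ users independently, choosing user $i$ with probability $p_i/P$. A repeated user makes the Gram determinant zero. By (2), the expected Gram determinant is therefore $k!\,e_k(\mathbf A)/P^k$.

Suppose that the first $j$ draws form a set $T$, and let $\boldsymbol\Pi$ project onto the orthogonal complement of their channels. The same calculation, applied to the projected channels, gives the conditional expectation
$$D(T)\,(k-j)!\,e_{k-j}(\boldsymbol\Pi\mathbf A\boldsymbol\Pi)/P^{k-j}.$$
This can be computed from a characteristic polynomial. Fixing each draw in turn to maximize it produces $T_k$ in polynomial time. Steps 2 and 3 need only $O(r^2)$ determinants.

Put $V_0=1$, $V_k=D(S_k)>0$, and
$$x_k=\frac Pk\,\frac{V_k}{V_{k-1}}.$$
Step 2 ensures that $D(S_k\setminus i)\le V_{k-1}$ for all $i\in S_k$. By (3), every user of $S_k$ has SINR at least $x_k$. Hence
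$$\ln(1+x_k)\le R_k/k.\tag{5}$$

Now pair each numerator with the denominator of the next factor:
$$x_1x_2\cdots x_k=\frac{P^kV_k}{k!}\ge\frac{P^kD(T_k)}{k!}\ge e_k(\mathbf A).$$
Summing over $k$ and using (2),
$$\det(\mathbf I+\mathbf A)\le1+\sum_{k=1}^rx_1\cdots x_k\le\prod_{k=1}^r(1+x_k).\tag{6}$$
Taking logarithms and applying (5) proves the first inequality. The second follows by taking $\mathbf A$ optimal in (1). ∎

## Appendix B: Proof of Theorem 2

We use the $M\times M$ Cauchy matrix $X_{ka}=1/(k+a)$, both here and in Appendix G. All its square submatrices are nonsingular, by Cauchy's determinant formula. Since $(2M)!\,\mathbf X$ has integer entries, every minor has absolute value between $((2M)!)^{-M}$ and $M!$. Thus the ratio of any two minors has absolute value at most
$$\kappa=M!\,((2M)!)^M,\qquad\ln\kappa=O(M^2\ln(2M)).\tag{7}$$
In particular, $\kappa$ bounds the entries of the inverse of every square submatrix.

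The upper bound in the theorem follows from Theorem 1. For the lower bound, we may take $M=K=m$ and pad with zeros afterwards. For $\Lambda>0$, let
$$\mathbf h_k(a)=e^{\Lambda/(2a)}X_{ka}.$$
Equal powers in (1) give
$$C\ge\Lambda H_m+m\ln(P/m)-2\ln\kappa.\tag{8}$$

Consider any beamforming vectors of total power $P'$. Let $S$ be the set of users with SINR at least $4m$, and suppose that $k=|S|\ge1$.

The submatrix of $\mathbf X$ with rows $S$ and columns $1,\dots,k-1$ has a left null vector whose entries are its signed maximal minors. Scale it to a real vector $\mathbf y$ with $1\le|y_i|\le\kappa$. Then $\mathbf v=\sum_{i\in S}y_i\mathbf h_i$ vanishes on the first $k-1$ antennas, so
$$\|\mathbf v\|^2\le m^3\kappa^2e^{\Lambda/k}.$$

Write $\mathbf B=(\mathbf h_i^*\mathbf f_j)_{i,j\in S}=\boldsymbol\Delta(\mathbf I+\mathbf E)$, where $\boldsymbol\Delta$ is the diagonal of $\mathbf B$. The squared Frobenius norm of $\mathbf E$ is at most $\sum_{i\in S}1/\mathsf{SINR}_i\le1/4$. Also, the entries of $\mathbf y^T\mathbf B$ are $\mathbf v^*\mathbf f_j$. For $i\in S$, it follows that
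$$\mathsf{SINR}_i\le|B_{ii}|^2\le\|\mathbf y^T\boldsymbol\Delta\|^2\le4\|\mathbf y^T\mathbf B\|^2\le4m^3\kappa^2P'e^{\Lambda/k}.$$
Adding the rates of all users, the sum-rate is at most
$$\Lambda+m\ln\big(1+4m+4m^3\kappa^2P'\big).\tag{9}$$
This bound also holds when $S$ is empty. It is concave in $P'$, so it holds with $P'=P$ under time sharing. Dividing (8) by (9) and letting $\Lambda\to\infty$ gives $H_m$. ∎

## Appendix C: Proof of Corollary 3

Take $\mathbf A$ optimal. Put $R=R_{\rm zf}$, $z=\ln(1+\rho)$, and $x_k=0$ for $k>r$. No user has SINR above $\rho$, so (5) gives $\ln(1+x_k)\le\min(z,R/k)$.

For $k\ge k_0=\lceil3R\rceil$ we have $x_k\le e^{1/3}-1<1/2$. The middle expression in (6) is therefore at most $(1+2x_{k_0})\prod_{k<k_0}(1+x_k)$. Hence
$$C\le2R+\int_0^{3R}\min(z,R/y)\,dy\le R\big(3+\ln^+(3z)\big).$$

For tightness, take $P=1$ and $\Lambda=m^4$ in Appendix B. By (7)–(9), $C/R_{\rm lin}\ge(1-o(1))\ln m$, while $\ln\ln\rho=(4+o(1))\ln m$. ∎

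## Appendix D: Proof of Corollary 4

(a) With channel matrices $\mathbf G_k$, the sum capacity is the maximum of $\ln\det(\mathbf I+\sum_k\mathbf G_k^*\mathbf Q_k\mathbf G_k)$ over $\mathbf Q_k\succeq0$ with total trace $P$ [3]. Decompose each optimal $\mathbf Q_k$ into unit eigenvectors $\mathbf u$. The receive filter $\mathbf u^*$ creates a single-antenna user with channel $\mathbf G_k^*\mathbf u$ and unit noise variance. Apply Theorem 1 to these users, with the eigenvalues as the $p_i$. The streams are decoded separately, so correlation between their noises does not affect their rates.

(b) Let $\mathbf P$ be the vector of power budgets and $C'$ the sum capacity under them. Let $\mathcal K\subset\mathbb R_+^B$ be the set of power vectors of zero-forcing schemes with sum-rate at least $C'/H_m$.

For $\boldsymbol\lambda>0$, replace the constraints by the single weaker constraint that the $\boldsymbol\lambda$-weighted power is at most $\boldsymbol\lambda\cdot\mathbf P$. Rescaling the antennas turns it into a total power constraint. Theorem 1 then gives $\mathbf q\in\mathcal K$ with $\boldsymbol\lambda\cdot\mathbf q\le\boldsymbol\lambda\cdot\mathbf P$.

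The set $\mathcal K$ is closed and lies in the nonnegative orthant, so $\operatorname{conv}\mathcal K+\mathbb R_+^B$ is closed. If it did not contain $\mathbf P$, some $\boldsymbol\lambda\ge0$ would separate the two strictly. The separation would survive a small increase of every entry of $\boldsymbol\lambda$, contradicting the previous paragraph. Hence a mixture of schemes from $\mathcal K$ meets every budget. ∎

## Appendix E: Proof of Lemma 5

Apply (4) to optimal beamforming vectors. Let $Z=\det(\mathbf I+\sum_jp_j\mathbf h_j\mathbf h_j^*)$, and let $Z_k$ be the same determinant without user $k$. The matrix determinant lemma gives $1+\gamma_k=Z/Z_k$.

Draw a set $S$ with probability $D(S)\prod_{i\in S}p_i/Z$. By (2), this is a probability distribution, and
$$\tau_k:=\Pr(k\in S)=1-Z_k/Z=\gamma_k/(1+\gamma_k).$$
Ignore users with $\tau_k=0$. Serve $S$ by zero forcing, giving power $p_k/\tau_k$ to user $k\in S$. The total power $Y$ then satisfies $\mathbb EY\le P$.

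By (3), user $k\in S$ has SINR $\xi_k=p_kD(S)/(\tau_kD(S\setminus k))$. Therefore
$$\mathbb E\big[1/\xi_k\mid k\in S\big]\le\frac1Z\sum_{S\ni k}D(S\setminus k)\prod_{i\in S\setminus k}p_i=\frac{Z_k}{Z}=\frac1{1+\gamma_k}.$$
The function $y\mapsto\ln(1+1/y)$ is convex and decreasing. By Jensen's inequality, the expected rate of user $k$ is at least $\tau_k\ln(2+\gamma_k)$.

For $x\ge1$, the inequalities $\ln x\le x-1$ and $ex\le(1+x)^2$ give
$$\ln x\le(1-1/x)(1+\ln x)\le2(1-1/x)\ln(1+x).$$
With $x=1+\gamma_k$, the expected rate is thus at least $\frac12\ln(1+\gamma_k)$. So the weighted sum-rate $W$ satisfies $\mathbb EW\ge R_{\rm lin}(\mathbf w)/2$.

Since $\mathbb E[1+Y/P]\le2$, some outcome has $W/(1+Y/P)\ge R_{\rm lin}(\mathbf w)/4$. Divide all its powers by $1+Y/P$. The total power is now at most $P$, and by concavity each rate falls by at most the same factor. ∎

## Appendix F: Proof of Theorem 6

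Let $D_b(S)$ be the Gram determinant of $\{\mathbf b_i:i\in S\}$. Each move in step 2 at least doubles $D_b(S)(8P/k)^{|S|}$. This quantity starts at one and never exceeds $\max(1,8P\max_i\|\mathbf b_i\|^2)^m$. Since $\|\mathbf b_i\|^2\le w_i\|\mathbf h_i\|^2/t$, the number of moves is polynomial in the input length.

An optimal zero-forcing scheme serves at most $m$ users. Sort their weighted rates as $t_1\ge t_2\ge\cdots$. Some $k$ satisfies $kt_k\ge R_{\rm zf}(\mathbf w)/H_m$, since otherwise the rates would add to less than $R_{\rm zf}(\mathbf w)$. Then $W_1/m^2\le t_k\le W_1$, so the algorithm tries some $t\in[t_k/2,t_k]$. Consider this pair $(k,t)$.

Let $\mathbf G$ be the Gram matrix of the $\mathbf b_i$ of the first $k$ users in the optimal scheme. Removing the other users cannot reduce their zero-forcing gains. By (3), the power assigned to user $i$ is therefore at least $(\mathbf G^{-1})_{ii}$. Hence $\operatorname{tr}\mathbf G^{-1}\le P$.

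Take any subspace of dimension $s\le k/2$. By the Eckart–Young theorem, the squared distances of these $k$ vectors from it add to at least the sum of the $k-s$ smallest eigenvalues of $\mathbf G$. By the Cauchy–Schwarz inequality, that sum is at least
$$(k-s)^2/\operatorname{tr}\mathbf G^{-1}\ge k^2/(4P).$$
So one of the vectors has squared distance at least $k/(4P)$. Step 2 therefore ends with $|S|>k/2$.

Each served user has SINR at least $(e^{t/w_i}-1)/16$, and hence weighted rate at least $t/16$. The total is at least
$$\frac{kt}{32}\ge\frac{R_{\rm zf}(\mathbf w)}{64H_m}.$$
Lemma 5 completes the proof. ∎

## Appendix G: Proof of Theorem 7

**Construction.** Put $L=d+1$, $q=2L^4$ and $n_g=q^g$. For each vertex $v$ and level $g\in\{1,\dots,L\}$, create a cell $(v,g)$ with $n_g$ antennas and $n_g$ users. Thus $M=K=n\sum_gn_g$. Number the users and antennas so that user $k$ and antenna $k$ lie in the same cell.

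Let $U=M^4n_L$, $\beta_g=2^{U/n_g}$ and $\Theta=2U\ln2$. The amplitudes $\beta_g$ decrease with $g$, and
$$n_g\ln\beta_g^2=\Theta\quad\text{for every }g.$$
For user $k$ in cell $(u,g')$ and antenna $a$ in cell $(v,g)$, set
$$\mathbf h_k(a)=\begin{cases}\beta_g,&a=k,\\ \beta_g/(k+a),&uv\text{ is an edge and }g<g',\\0,&\text{otherwise.}\end{cases}$$
The entries have polynomially many bits in $M$. Put $\Xi=L\Theta$.

**Lower bound.** Take a maximum independent set. Serve every user in its cells from that user's own antenna, with power $1/M$. There is no interference, so the sum-rate is at least $\alpha L\Theta-M\ln M\ge\alpha\Xi/2$.

**Upper bound.** By Lemma 5, it suffices to prove $R_{\rm zf}\le5\alpha\Xi$. Fix a zero-forcing scheme with unit-norm beams $\mathbf f_k$. Let $S$ be the set of served users with $|\mathbf h_k^*\mathbf f_k|\ge1$. The sum-rate is at most
$$M\ln2+\ln\prod_{k\in S}|\mathbf h_k^*\mathbf f_k|^2.\tag{10}$$

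*Step 1: crowded cells suppress neighboring antennas.* For $1\le j\le L$, let
$$c_j=d\sum_{g<j}n_g\le2dn_j/q.$$
Call a vertex $u$ *$j$-loaded* if some cell $(u,g')$ with $g'\ge j$ has more than $c_j$ users in $S$. Let $J(v)$ be the largest $j$ for which a neighbor of $v$ is $j$-loaded, or zero if there is none. For an antenna $a$ in cell $(v,g)$, put $\tilde\beta_a=\beta_{\max(g,J(v))}$. We claim that every beam $\mathbf f$ of the scheme satisfies
$$\beta_g|\mathbf f(a)|\le M^2\kappa\,\tilde\beta_a,\tag{11}$$
with $\kappa$ as in (7).

This is immediate if $g\ge J(v)$. Otherwise, let $j=J(v)$ and let $u$ be a $j$-loaded neighbor of $v$. Let $\mathcal A$ consist of the antennas of level below $j$ at all neighbors of $u$. Then $a\in\mathcal A$ and $|\mathcal A|\le c_j$.

The crowded cell of $u$ contains at least $c_j$ users at which $\mathbf f$ is nulled. Choose $|\mathcal A|$ of them. Every antenna outside $\mathcal A$ that they hear has level at least $j$. Writing $g(a')$ for the level of antenna $a'$, each chosen user $k$ therefore satisfies
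$$\Big|\sum_{a'\in\mathcal A}\frac{\beta_{g(a')}\mathbf f(a')}{k+a'}\Big|\le M\beta_j.$$
Inverting this square Cauchy system proves (11).

*Step 2: reduction to a matching.* The diagonal matrix $(\mathbf h_k^*\mathbf f_i)_{k,i\in S}$ equals $\mathbf Y\mathbf Z$, where
$$Y_{ka}=\mathbf h_k(a)/\beta_{g(a)}\in[0,1],\qquad Z_{ai}=\beta_{g(a)}\mathbf f_i(a).$$
By the Cauchy–Binet formula and (11), there is a set $T$ of $|S|$ antennas with $\det\mathbf Y_{S,T}\ne0$ and
$$\prod_{k\in S}|\mathbf h_k^*\mathbf f_k|\le2^M(M!)^2(M^2\kappa)^M\prod_{a\in T}\tilde\beta_a.$$
Because the determinant is nonzero, the antennas of $T$ can be matched to distinct users of $S$ that hear them. By (7) and (10), the sum-rate is at most
$$\sum_{a\in T}\ln\tilde\beta_a^2+O(M^3\ln M).\tag{12}$$

*Step 3: counting.* We divide the sum in (12) among three kinds of cells $(v,g)$.

- **Cells with $g\le J(v)$.** For each $v$, these contain at most $2n_{J(v)}$ antennas, each contributing at most $\Theta/n_{J(v)}$. Their total is at most $2n\Theta$.
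- **Cells with $g>J(v)$ and more than $c_g$ users in $S$.** Here $v$ is $g$-loaded and none of its neighbors is. For fixed $g$, these vertices form an independent set. Each cell contributes at most $\Theta$, so their total is at most $L\alpha\Theta$.
- **All other cells.** The antennas of such a cell are heard only in that cell and in at most $dL$ cells $(u,g')$, with $u$ adjacent to $v$ and $g'>g$. Each of these has at most $c_g$ users in $S$, since no neighbor of $v$ is $g$-loaded. The matching leaves at most $(dL+1)c_g\le n_g/L$ antennas of the cell in $T$. Each cell contributes at most $\Theta/L$, so their total is at most $n\Theta$.

A graph with degrees at most $d$ has $n\le L\alpha$. Since $\Theta\ge M^4$, the error term in (12) is at most $\Theta$ once $n$ exceeds an absolute constant. Thus
$$R_{\rm zf}\le(3n+L\alpha+1)\Theta\le5\alpha\Xi.\qquad∎$$

## Appendix H: Proof of Corollary 8

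We use the following theorem of Håstad [19]. For every $\delta>0$, satisfiability of formulas of size $\nu$ has a probabilistic verifier with these properties:

- It uses $O(\log\nu)$ random bits and reads a constant number $Q$ of bits of a polynomial-length proof.
- It always accepts a correct proof.
- For an unsatisfiable formula, it accepts any proof with probability at most a constant $s<1$.
- Each random string has at most $s^{-\delta}$ accepting answer patterns.

We convert the verifier into a graph as in [20], with the degree reduction of [21].

**The graph.** Repeat the verifier $\ell$ times independently. Let $N=\nu^{O(\ell)}$ be the number of random strings, and put $\sigma=s^\ell$ and $\eta=\sigma^{1+\delta}/(Q\ell)$. The vertices are the pairs consisting of a random string and an accepting pattern. There are at most $N\sigma^{-\delta}$ of them.

For each proof bit $b$, let $\mathcal V_b$ be the set of vertices that read $b$. On $\mathcal V_b$, place a graph of degree at most $2t$ in which any two disjoint sets of size at least $\eta|\mathcal V_b|$ are joined by an edge. The value of $t$ is chosen below. Keep only the edges whose endpoints disagree on $b$. The union over $b$ has degree at most $d=2tQ\ell$.

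If the formula is satisfiable, a correct proof gives $\alpha\ge N$. Otherwise, consider any independent set. For each $b$, one of the two values of $b$ is taken by fewer than $\eta|\mathcal V_b|$ of its vertices. Deleting those vertices for all $b$ removes at most $\eta Q\ell N\sigma^{-\delta}=\sigma N$ vertices. The rest agree with a single proof, so there are at most $\sigma N$ of them. Hence $\alpha\le2\sigma N$.

By Theorem 7, the values of $R_{\rm lin}$ in the two cases are separated by a factor of at least $1/(80\sigma)$.

**Constant factors.** Take $\ell$ to be a large constant. Explicit expanders provide the graphs on $\mathcal V_b$ with constant $t$. The reduction is then deterministic and polynomial, and $1/(80\sigma)$ is arbitrarily large.

**The logarithmic factor.** Take $\delta=\epsilon/3$, and let $\ell=O(\ln\ln\nu)$ be the least integer with $\sigma\le(\ln\nu)^{-3/\delta}$. On each $\mathcal V_b$, join every vertex to its images under $t=\lceil\eta^{-1}\ln^2\nu\rceil$ independent random permutations.

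Put $z=\lceil\eta|\mathcal V_b|\rceil$. Two fixed disjoint sets of size $z$ are unjoined with probability at most $e^{-\eta zt}$, and there are at most $(e/\eta)^{2z}$ such pairs. A union bound over the pairs and the proof bits shows that all the graphs have the required property with probability $1-o(1)$.

For large $\nu$, we have $d\le\sigma^{-1-2\delta}$ and
$$\ln M=O(\ell\ln\nu+d\ln d)\le\sigma^{-1-\epsilon}=\operatorname{polylog}\nu.$$
Therefore $(\ln M)^{1-\epsilon}\le\sigma^{-(1-\epsilon^2)}<1/(80\sigma)$. An algorithm with this ratio would decide satisfiability in randomized quasi-polynomial time. ∎
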